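\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\lf}{L\!f}
\newcommand{\sph}{S^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vr}{\operatorname{vr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inprod}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp Volume Estimates for Nonnegative Polynomials and Powers of Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the cone of forms of degree $2k$ in $n$ variables that
become sums of $2m$-th powers of linear forms after multiplication by
$(x_1^2+\ldots+x_n^2)^{m-k}$. Blekherman gave a lower bound for the volume of
its base relative to the base of the cone of nonnegative forms. We find the
order of this volume ratio for all $n$, $k$ and $m$, with constants that depend
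only on $\min(n,k)$. For fixed $k$ it is $n^{1-k}$ when $k\le m<2k$ and
$(m/(m+n))^{k-1/2}$ when $m\ge 2k$. Uniformly in all parameters, we find the
order of the logarithm of the ratio and the exact rate at which the ratio tends
to 1. We also show that the base of the cone of nonnegative forms has volume
radius $(n\log(1+\min(n,k)))^{-1/2}$, up to absolute constants, in every degree
and every number of variables.
\end{abstract}

\section{Introduction and Results}
\subsection{Introduction}

Write $P_{n,2k}$ for the space of real forms of degree $2k\ge2$ in $n\ge 2$
variables, and put $r^2=x_1^2+\ldots+x_n^2$. We are concerned with the following
closed convex cones in $P_{n,2k}$: the nonnegative forms
\[
C=C_{n,2k}=\{f \mid f(x)\ge 0 \text{ for all } x\in\mathbb{R}^n\},
\]
the sums of powers of linear forms
\[
\lf=\lf_{n,2k}=\Bigl\{f \Bigm| f=\sum_i l_i^{2k} \text{ with } l_i \text{ linear}\Bigr\},
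\]
and, for each integer $m\ge k$, the cone
\[
K(2m)=\{f \mid r^{2m-2k}f\in \lf_{n,2m}\}.
\]
Thus $K(2k)=\lf$ and $K(2m)\subseteq C$. By a theorem of Reznick \cite{rez}, a
positive definite form belongs to $K(2m)$ for all large $m$.

Let $\sigma$ be the uniform probability measure on $\sph$. A bar over a cone
denotes its base, consisting of the forms with $\int f\,d\sigma=1$. The bases have
dimension $\alpha=\dim P_{n,2k}-1$. The \emph{volume radius} $\vr(A)$ of a convex
body $A$ of this dimension is the radius of an $L^2(\sigma)$-ball with the same
dimension and volume. Our subject is the ratio
\[
\rho=\rho(n,k,m)=\left(\frac{\vol \overline{K}(2m)}{\vol\overline{C}}\right)^{1/\alpha}.
\]
Let $N_l$ be the dimension of the space of spherical harmonics of degree $l$, and put
\[
\lambda_j=\frac{m!\,\Gamma(m+\frac n2)}{(m-j)!\,\Gamma(m+j+\frac n2)},
\qquad \tau=\prod_{j=1}^k\lambda_j^{N_{2j}/\alpha}.
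\]
Blekherman \cite[Theorem 7.8]{b04} proved that $\rho\ge\lambda_k$, and deduced that
$\rho\ge1-\epsilon$ for $m=(2k^2+kn)/\epsilon$. His argument in fact gives
$\rho\ge\tau\ge\lambda_k$.

Later volume estimates concern the case $m=k$. In \cite{b06} Blekherman showed that
\[
\frac{1}{2\sqrt{(4k+2)n}}\le\vr(\overline C)\le4\left(\frac{2k^2}{4k^2+n-2}\right)^{1/2},
\]
and that $\vr(\overline{\lf})=n^{1/2-k+o(1)}$ for fixed $k$. The best lower bound for
$\vr(\overline C)$ that we know of, of order $(n\log(2k+1))^{-1/2}$, is due to Barvinok and
Blekherman \cite{bb}. Reznick's theorem has been refined, and extended to other
kernels, in \cite{mnr,ff,cv}. Those papers give sufficient conditions for a form to
have a certificate of nonnegativity. We know of no earlier nontrivial upper bound
for $\rho$ with $m>k$.

\subsection{Volume Results}

We write $a\lesssim b$ if $a/b$ is at most an absolute constant, and $a\asymp b$ if
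$a\lesssim b\lesssim a$. A subscript lists parameters on which the constant may depend. Put
\[
L=\log\bigl(1+\min(n,k)\bigr),\qquad
\beta=\frac{\alpha+1}{\alpha}\cdot\frac{n-1}{n+1}\cdot k\Bigl(k+\frac n2\Bigr).
\]
Our results are the following.
\begin{enumerate}
\item For all $n$, $k$ and $m$, with constants depending only on $\min(n,k)$,
\[
\frac{\rho}{\tau}\asymp_{\min(n,k)}
\begin{cases} n & \text{if } k\le m<2k,\\ \sqrt{1+n/m} & \text{if } m\ge 2k.\end{cases}
\]
In particular
\[
\rho\asymp_k
\begin{cases} n^{1-k} & \text{if } k\le m<2k,\\[1mm]
\bigl(\frac{m}{m+n}\bigr)^{k-1/2} & \text{if } m\ge 2k,\end{cases}
\]
whereas $\lambda_k\asymp_k(m/(m+n))^k$. So the ratio drops by a factor of order $\sqrt n$
between $m=2k-1$ and $m=2k$ (cf.\ Theorem \ref{main}).

\item With absolute constants,
\[
\frac{\rho}{\tau}\asymp
\begin{cases} nL & \text{if } m=k,\\ \sqrt{knL/m} & \text{if } 2k\le m\le n,\\
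1 & \text{if } m\ge14\sqrt{nk(n+k)}\end{cases}
\]
(cf.\ Theorems \ref{volC}, \ref{middle} and \ref{rate}).

\item For all $n$ and $k$, with $\tau$ taken at $m=k$,
\[
\vr(\overline C)\asymp\frac1{\sqrt{nL}},\qquad \vr(\overline{\lf})\asymp\tau\sqrt{nL}
\]
(cf.\ Theorem \ref{volC}).

\item Apart from the case $m=k=1$, in which $\rho=1$,
\[
\log\frac1\rho\asymp k\log\Bigl(1+\frac{n+k}{m}\Bigr)
\]
(cf.\ Theorem \ref{logorder}).

\item If $x=m/(n+k)\ge2$ then, with an absolute implied constant,
\[
\log\frac1\rho=\frac{\beta}{m}\left(1+O\Bigl(\frac{\log x}{x}\Bigr)\right).
\]
Hence the exact threshold for $\rho\ge1-\epsilon$ is $m=(1+o(1))\beta/\epsilon$
(cf.\ Theorem \ref{rate} and Corollary \ref{threshold}).

\item Fix $m\ge2k$, and let $z$ be the largest zero of the Hermite polynomial of degree
$\lfloor m/2k\rfloor+1$ for the standard Gaussian measure. As $n\to\infty$,
\[
\vr(\overline K(2m))\sim\frac1z\cdot\frac{m!}{(m-k)!}\Bigl(\frac2n\Bigr)^k
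\]
(cf.\ Theorem \ref{hermite}).
\end{enumerate}

We do not determine $\rho$ up to \emph{absolute} constants outside the three ranges
in (2). There, when $n$ and $k$ both grow, we obtain (4), (5), the bounds
$1\le\rho/\tau\lesssim nL$, and the upper bound of Theorem \ref{middle}.

\subsection{Methods}

As in \cite{b04}, duality reduces the problem to measures on $\sph$ with prescribed
moments. We build these measures from the values of a Gaussian form, and in one case
also from its gradient, and we bound their unwanted moments by a second moment
computation. Removing small unwanted moments by duality and hypercontractivity is an
idea from the study of $k$-wise independence \cite{ah,oz}. Ghosh \cite{ghosh} uses
random harmonics and hypercontractivity in a related way, for finitely many
nonnegative test polynomials. Exponential tilting with a second moment estimate is
standard for spin glasses. Our use of \v{S}id\'ak's inequality follows Gluskin
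\cite{glu}, and the kernels of Section 7 are of the type used by Fang and Fawzi \cite{ff}.

Section 2 collects known facts and Section 3 sets up the duality. Section 4 finds the
volume of $\overline C$. Sections 5 and 6 treat $m\ge2k$ and $m<2k$. Section 7 deals
with the rate of convergence.

\section{Preliminaries}
\subsection{Spherical Harmonics}

We identify forms with their restrictions to $\sph$. Then $r=1$ and
\[
P_{n,2k}=H_0\oplus H_2\oplus\ldots\oplus H_{2k}\subseteq P_{n,2m},
\]
where $H_l$ is the space of spherical harmonics of degree $l$. Inner products and
norms are taken with respect to $\sigma$, and $\|f\|=\|f\|_2$. Let $\Pi_{2m}$ be the
orthogonal projection onto $P_{n,2m}$. Put $D(n,l)=\binom{n+l-1}{l}$ and
$D=D(n,2k)=\alpha+1$.

A function $F(s)$ of one variable is regarded as a function on the sphere by setting
$s=\inprod{x}{v}$ for a fixed $v\in\sph$. The density of $s$ is at most
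$\sqrt n\,(1-s^2)^{(n-3)/2}$, and
\begin{equation}\label{cap}
\sigma(|s|>a)\le(1-a^2)^{(n-1)/2},\qquad
\int s^{2l}\,d\sigma=\prod_{i=0}^{l-1}\frac{2i+1}{n+2i}.
\end{equation}

Let $Q_l=Q_{n,l}$ be the Legendre (Gegenbauer) polynomial with $Q_l(1)=1$. We use the
following facts, see \cite{mull,szeg}.
\begin{enumerate}
\item The spherical Laplacian $\Delta$ acts on $H_l$ as $-E_l$, where $E_l=l(l+n-2)$.
\item The reproducing kernel of $H_l$ is $N_lQ_l(\inprod xy)$. That of $P_{n,2k}$ is
$D\cdot R(\inprod xy)$, where $R=Q_{n+2,2k}$. In particular $D\int R^2d\sigma=1$.
\item On $[-1,1]$ we have $|Q_l|\le1$ and $|Q_l'|\le Q_l'(1)=E_l/(n-1)$.
\item For fixed $l$, the coefficient of $s^{l-2i}$ in $Q_l$ is $O(n^{-i})$, and
$Q_l(s)\to s^l$ uniformly on $[-1,1]$ as $n\to\infty$.
\end{enumerate}

Every $Y\in H_l$ satisfies $\|Y\|_4\le3^{l/2}\|Y\|_2$, see \cite{duo,beck}. Summing over
the components of $p\in P_{n,2m}$ and using
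$\|p\|_2\le\|p\|_1^{1/3}\|p\|_4^{2/3}$, we get
\begin{equation}\label{hyper}
\|p\|_4\le4^m\|p\|_2,\qquad \|p\|_2\le16^m\|p\|_1.
\end{equation}

\subsection{Volumes and Gaussian Forms}

Let $V=H_2\oplus\ldots\oplus H_{2k}$, so that $\dim V=\alpha$, and put
$\widetilde C=\overline C-1\subset V$. Throughout, $g$ is the centered Gaussian element of
$P_{n,2k}$ with covariance $D^{-1}I$, and $G=g-\int g\,d\sigma$ is its projection onto $V$. Then
\[
\E\, g(x)g(y)=R(\inprod xy),\qquad \tfrac12\le\E\|G\|\le1,
\]
and $\E\|G\|\to1$ as $n\to\infty$.

Let $A\subset V$ be a convex body with $0$ in its interior. Denote its gauge by
$\|\cdot\|_A$, its support function by $h_A$ and its polar by $A^\circ$. Integration in
polar coordinates and Urysohn's inequality \cite{schn} give
\begin{equation}\label{ury}
\frac{\E\|G\|}{\E\|G\|_A}\le\vr(A)\le\frac{\E\, h_A(G)}{\E\|G\|}.
\end{equation}
If $A$ is invariant under $SO(n)$ then its centroid is $0$. In that case the inequalities
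of Milman--Pajor \cite{mp}, Bourgain--Milman \cite{bm} and Blaschke--Santal\'o \cite{schn} state that
\begin{equation}\label{sant}
\vr(A)\le2\vr(A\cap-A),\qquad 1\lesssim\vr(A)\vr(A^\circ)\le1.
\end{equation}

Let $e$ be a random function on $\sph$ with $\E\, e(x)e(y)=\Phi(\inprod xy)$. Let $\Pi$ be
the orthogonal projection onto a sum of spaces $H_l$, with total dimension $M$ and reproducing
kernel $Z(\inprod xy)$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{second}
\E\|\Pi e\|^2=\int\Phi Z\,d\sigma\le\sqrt M\,\|\Phi\|_2 .
\end{equation}

Let $\gamma$ be a standard Gaussian variable; see \cite{jan} for Hermite expansions.
Suppose that $\psi(\gamma)$ has finite variance and is orthogonal to all polynomials in $\gamma$
of degree less than $j$. Mehler's formula gives
$|\E\,\psi(g(x))\psi(g(y))|\le|R(\inprod xy)|^j\,\E\psi(\gamma)^2$. Hence
\begin{equation}\label{mehler}
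\E\|\Pi_{2l}\psi(g)\|^2\le\E\psi(\gamma)^2\left(D(n,2l)\int R^{2j}d\sigma\right)^{1/2}.
\end{equation}

\section{Duality}

\textbf{Definition.} For $m\ge k$ and $2\le q\le\infty$ let
\begin{gather*}
B_m=\{f\in V\mid \inprod{1+f}{p}\ge0\text{ for all }p\in C_{n,2m}\},\\
U_q=\{f\in V\mid\|f\|_q\le1\}.
\end{gather*}
These bodies are invariant under $SO(n)$. Directly from the definition,
\begin{equation}\label{nest}
\widetilde C\subseteq B_{m+1}\subseteq B_m\subseteq B_k=-\widetilde C^{\circ},
\qquad \|f\|_{B_m}=\max_{p\in\overline C_{n,2m}}\inprod{-f}{p}.
\end{equation}

\begin{lemma}\label{dual}
We have $\vr(\overline K(2m))=\tau\vr(B_m)$. Hence
\[
\frac{\rho}{\tau}=\frac{\vr(B_m)}{\vr(\widetilde C)}\ge1.
\]
\end{lemma}
\begin{proof}
Let $T$ be the invertible operator on $P_{n,2m}$ that acts on $H_{2j}$ as $\lambda_j$, for
$0\le j\le m$. By \cite[Theorem 7.2]{b04}, $T$ sends the reproducing kernel of $P_{n,2m}$ at
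$v$ to a positive multiple of $\inprod xv^{2m}$. These kernels generate the dual cone of
$C_{n,2m}$, so $T$ maps that dual cone onto $\lf_{n,2m}$. Since $T$ fixes $1$ and preserves
$V$, we obtain $\overline K(2m)=1+T(B_m)$. The determinant of $T$ on $V$ is $\tau^\alpha$.
\end{proof}

\begin{lemma}\label{tau}
Put $X=k\log(1+(n+k)/m)$.
\begin{enumerate}
\item $X/12\le\log(1/\tau)\le5X$.
\item If $m\ge2(n+k)$ then $\log(1/\tau)=\frac\beta m\bigl(1+O(\frac{n+k}m)\bigr)$.
\item $\tau\asymp_k(m/(m+n))^k$. For fixed $k$, $\tau/\lambda_k\to1$ as $n\to\infty$,
uniformly in $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Differentiating $DR=\sum_jN_{2j}Q_{2j}$ at $s=1$ gives
\begin{equation}\label{beta}
\frac1\alpha\sum_{j=1}^kN_{2j}E_{2j}=4\beta,\qquad\text{and we note that}\quad
\frac16\le\frac{\beta}{k(n+k)}\le\frac32 .
\end{equation}
Also
\[
\log\frac1{\lambda_j}=\sum_{i<j}\log\Bigl(1+\frac{n/2+2i}{m-i}\Bigr),
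\qquad\sum_{i<j}\Bigl(\frac n2+2i\Bigr)=\frac{E_{2j}}4 .
\]
Part (2) follows. By concavity the $i$-th logarithm is at least
$\frac{n/2+2i}{2(n+k)}\cdot\frac Xk$, which gives the lower bound in (1). If $m\ge2k$, each
logarithm is at most $4X/k$. If $m<2k$, the $i$-th logarithm is at most
$2X/k+\log\frac k{k-i}$, and $\log(k^k/k!)\le k\le3X$. This proves (1). For (3), note that
$\lambda_k\asymp_k(m/(m+n))^k$ and $\lambda_k\le\tau\le\lambda_k^{N_{2k}/\alpha}$, while
$1-N_{2k}/\alpha\lesssim_kn^{-2}$.
\end{proof}

The next two lemmas bound $B_m$ from inside and from outside.

\begin{lemma}\label{density}
Let $h$ be a centered Gaussian element of $P_{n,2k}$, with projection $h_0$ onto $V$. Suppose
that $t>0$ and that the random function $\phi=1+th+e$ is nonnegative on $\sph$. Then
\[
t\,\E\|h_0\|_{B_m}\le1+16^m\,\E\|\Pi_{2m}e\|.
\]
\end{lemma}
\begin{proof}
For $p\in\overline C_{n,2m}$ we have $\inprod\phi p\ge0$, and $\|p\|\le16^m$ by \eqref{hyper}. Hence
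\[
t\inprod{-h_0}{p}\le1+t\int h\,d\sigma+16^m\|\Pi_{2m}e\|.
\]
Maximize over $p$ and take expectations.
\end{proof}

\begin{lemma}\label{outer}
If $m\ge2k$ and $q=2\lfloor m/2k\rfloor$, then $B_m\cap-B_m\subseteq U_q$.
\end{lemma}
\begin{proof}
Let $\pm f\in B_m$ and $0\le 2j\le q-2$. The forms $f^{2j}(1\mp f)^2$ lie in $C_{n,2m}$, so
\[
0\le\inprod{1+f}{f^{2j}(1-f)^2}+\inprod{1-f}{f^{2j}(1+f)^2}=2\int(f^{2j}-f^{2j+2})\,d\sigma .
\]
By induction $\int f^qd\sigma\le1$.
\end{proof}

\section{Volume of the Cone of Nonnegative Polynomials}

We begin with a bound for $R$ that holds for all $n$ and $k$. Put
\[
\kappa=R'(1)=\frac{2k(2k+n)}{n+1}\ge2k,\qquad
s_*=\left(1-\frac{n^2}{(n+4k)^2}\right)^{1/2}\le\sqrt{\frac{8k}n}.
\]

\begin{lemma}\label{kernel}
$|R(s)|\le|s|^\kappa$ for $s_*\le|s|\le1$, and $|R(s)|\le\sqrt2\,s_*^\kappa$ for $|s|\le s_*$.
\end{lemma}
\begin{proof}
Let $E=2k(2k+n)$, $b=n\cot\theta$ and $y(\theta)=R(\cos\theta)$. Then $y''+by'+Ey=0$. If
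$\cos\theta_*=s_*$, then $b>2\sqrt E$ on $(0,\theta_*)$. As long as $y>0$, the function
$u=-y'/y$ satisfies $u'=u^2-bu+E$, and $u(0)=0$, $u'(0)=\kappa$. On $(0,\theta_*)$ the
right side of this equation is positive when $u=0$ and negative when $u=\sqrt E$. Hence
$0\le u\le\sqrt E$ and $y>0$ on $[0,\theta_*]$.

So the zeros $\pm s_1,\ldots,\pm s_k$ of $R$ lie in $(-s_*,s_*)$. Put $a_i=(1-s_i^2)^{-1}\ge1$,
so that $2\sum a_i=R'(1)=\kappa$. For $|s|\ge s_*$, Bernoulli's inequality gives
\[
0<R(s)=\prod_{i=1}^k\bigl(1-a_i(1-s^2)\bigr)\le\prod_{i=1}^k|s|^{2a_i}=|s|^\kappa.
\]
Finally, Sonin's function $y^2+y'^2/E$ has derivative $-2by'^2/E\le0$ on $(0,\pi/2]$, and its
value at $\theta_*$ is at most $2R(s_*)^2$.
\end{proof}

\begin{lemma}\label{tilt}
There is an absolute constant $n_0$ with the following property. If $\min(n,k)\ge n_0$,
$t^2\le nL/20$ and $e=\exp(tg-t^2/2)-1-tg$, then $\E\|\Pi_{2k}e\|^2\le2$.
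\end{lemma}
\begin{proof}
The covariance of $e$ is $\exp(t^2R)-1-t^2R$. By \eqref{second},
\[
\E\|\Pi_{2k}e\|^2\le t^4D\int|R|^3\exp(t^2|R|)\,d\sigma .
\]
Put $\eta=n^{-4}$. Since $t^2\le n^2/20$ and $D\int R^2d\sigma=1$, the set where $|R|\le\eta$
contributes at most 1.

We claim that $\sqrt2s_*^\kappa\le\eta$ if $n_0$ is large. If $2k<\sqrt n$, this follows
from $s_*^\kappa\le(4/\sqrt n)^k$. If $2k\ge\sqrt n$, put
$y=n^2/(8k(2k+n))\le\sqrt n/4$. Then
\[
-\log s_*^\kappa=\frac{n^2}{8(n+1)}\cdot\frac{\log(1+y)}{y}
\ge\frac{n^2}{8(n+1)(1+y)}\gtrsim\sqrt n ,
\]
and the claim follows again. By Lemma \ref{kernel}, wherever $|R|>\eta$ we have
$|R|\le|s|^\kappa$ and $|s|>s_0=\eta^{1/\kappa}$. It remains to show that
\[
I=t^4D\int_{|s|>s_0}\exp(t^2|s|^\kappa)\,d\sigma\le1 .
\]

Suppose first that $2k\ge\sqrt n$. We have $1-s_0^2\le8\kappa^{-1}\log n$ and
$D\le(6(2k+n)/n)^{n-1}$. By \eqref{cap},
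\[
D\,\sigma(|s|>s_0)\le\left(576\Bigl(\frac1n+\frac1{2k}\Bigr)\log n\right)^{(n-1)/2}\le n^{-n/5}
\]
for large $n$. Since $\exp(t^2)\le(n+1)^{n/20}$, we get $I\le1$.

Now suppose that $2k<\sqrt n$, so that $L=\log(k+1)$. Then
\[
L|s|^\kappa\le s^{2k}\sum_{j=1}^k\frac1j\le\log\frac1{1-s^2},
\]
and so $\exp(t^2|s|^\kappa)\le(1-s^2)^{-n/20}$. Also $D\le n^{2k}\le n^{\sqrt n}$, and
$s_0^2\ge n^{-4/k}\ge n^{-1/4}$ for $k\ge16$. The bound on the density of $s$ gives
\[
I\le2t^4n^{\sqrt n+1/2}\exp(-n^{3/4}/4)\le1
\]
for large $n$.
\end{proof}

\begin{theorem}\label{Lq}
For $2\le q\le\infty$ we have $\vr(U_q)\lesssim\min(q,nL)^{-1/2}$.
\end{theorem}
\begin{proof}
Suppose that $\min(n,k)\ge n_0$. Let $t^2=\min(q,nL/20)$ and
$\phi=\exp(tg-t^2/2)=1+tg+e$. Let $q'$ be the exponent conjugate to $q$. Every $f\in U_q$
has $\|f\|\le1$, so
\[
t\inprod fG=\inprod f\phi-\inprod f{\Pi_{2k}e}\le\|\phi\|_{q'}+\|\Pi_{2k}e\|.
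\]
By Jensen's inequality $\E\|\phi\|_{q'}\le\exp\bigl(\frac{t^2}{2(q-1)}\bigr)\le3$. Lemma \ref{tilt}
gives $\E\, h_{U_q}(G)\le5/t$, and we apply \eqref{ury}.

If $n<n_0$, it is enough to note that $U_q\subseteq U_2$.

If $k<n_0\le n$, we use an $L^q$ version of the gradient argument of \cite{b06}. We may assume
that $q\le n$, because $L\asymp1$ and $U_q$ decreases with $q$. Let $(x,u)$ be a uniformly
distributed orthonormal pair, and let $\nabla$ be the spherical gradient. A trigonometric
polynomial $F$ of degree $2k$ satisfies $\|F'\|_q\le2k\|F\|_q$, see \cite{zyg}. Averaging
over great circles, we find for $f\in U_q$ that
\[
2k\ge\bigl(\E|\inprod{\nabla f(x)}u|^q\bigr)^{1/q}\gtrsim\sqrt{q/n}\,\|\nabla f\|_q .
\]
Since $\|\nabla f\|_q^2\ge\|\nabla f\|_2^2\ge2n\|f\|^2$, it follows that $\|f\|\lesssim q^{-1/2}$.
\end{proof}

\begin{theorem}\label{volC}
For all $n$ and $k$,
\[
\vr(\overline C)\asymp(nL)^{-1/2}\qquad\text{and}\qquad\vr(B_k)\asymp(nL)^{1/2}.
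\]
Consequently $1\le\rho/\tau\lesssim nL$ for all $m$. For $m=k$ we have $\rho\asymp\tau nL$ and
$\vr(\overline{\lf})\asymp\tau\sqrt{nL}$.
\end{theorem}
\begin{proof}
Since $\widetilde C\cap-\widetilde C=U_\infty$, the upper bound for $\vr(\overline C)$ follows
from \eqref{sant} and Theorem \ref{Lq}.

For the lower bound, let $\mathcal N$ be a maximal $\frac1{8k}$-separated subset of $\sph$.
Bernstein's inequality on great circles gives $\|f\|_\infty\le2\max_{\mathcal N}|f|$ for
$f\in V$. Comparing volumes in a spherical shell gives
\[
|\mathcal N|\le2n(1+16k)^{n-1}\le(68k)^{n-1}.
\]
As $2\alpha\ge D\ge\max(1,k/n)^{n-1}$, we have $|\mathcal N|/\alpha\le2(68\min(n,k))^{n-1}$.
So there is $u\asymp\sqrt{nL}$ with $\exp(-u^2/2)\le\min(1/2,\alpha/|\mathcal N|)$.

Let $A=\{f\in V\mid\max_{\mathcal N}|f|\le u\}$. \v{S}id\'ak's inequality \cite{sid} says that
the Gaussian measure of an intersection of symmetric slabs is at least the product of their
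measures. Hence
\[
\mathbb P(G\in A)\ge\bigl(1-\exp(-u^2/2)\bigr)^{|\mathcal N|}\ge\exp(-2\alpha).
\]
The density of $G$ is at most $(D/2\pi)^{\alpha/2}$, and $\vol(U_2)^{1/\alpha}\asymp\alpha^{-1/2}$.
Therefore $\vr(A)\gtrsim1$. Since $A\subseteq2u\widetilde C$, the lower bound follows.

The remaining assertions follow from \eqref{sant}, \eqref{nest} and Lemma \ref{dual}.
\end{proof}

\section{The Volume Ratio for $m\ge2k$}

\begin{theorem}\label{middle}
If $m\ge2k$ then $\rho/\tau\lesssim\max\bigl(1,\sqrt{knL/m}\bigr)$. If $2k\le m\le n$ then
$\rho/\tau\asymp\sqrt{knL/m}$.
\end{theorem}
\begin{proof}
By \eqref{sant}, Lemma \ref{outer} and Theorem \ref{Lq}, we have
$\vr(B_m)\lesssim\min(m/k,nL)^{-1/2}$. With Theorem \ref{volC} this gives the upper bound.

It remains to show that $\vr(B_m)\gtrsim\sqrt{k/m}$ when $2k\le m\le n$. We may assume that
$n\ge80$, since $B_m\supseteq\widetilde C$. Put $j=\lceil Am/k\rceil$, where $A\ge1$ is an
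absolute constant chosen below.

Let $u$ be a polynomial of degree less than $j$. Gaussian hypercontractivity \cite{jan} gives
$\|u(\gamma)\|_2\le3^j\|u(\gamma)\|_1$. If $j'$ is conjugate to $j$, H\"older's inequality yields
\[
|\E\,\gamma u(\gamma)|\le\|\gamma\|_j\|u(\gamma)\|_{j'}
\le\sqrt j\,\|u(\gamma)\|_1^{1-2/j}\|u(\gamma)\|_2^{2/j}\le9\sqrt j\,\|u(\gamma)\|_1 .
\]
Put $t=1/(9\sqrt j)$. By the Hahn--Banach theorem there is a function $b$ with $|b|\le1$ and
$\E\, b(\gamma)u(\gamma)=t\,\E\,\gamma u(\gamma)$ for all such $u$. Thus
$b(\gamma)=t\gamma+\psi(\gamma)$, where $\E\psi(\gamma)^2\le1$ and $\psi$ is orthogonal to the
polynomials of degree less than $j$. The function $1+tg+\psi(g)$ is nonnegative.

We now estimate $\int R^{2j}d\sigma$. We have $s_*^2\le\min(8k/n,8/9)$. It follows that
\[
s_*^{2k}\le\frac12\qquad\text{and}\qquad
s_*^2\le\min\Bigl(\frac{4m}n,\frac89\Bigr)\le\Bigl(\frac m{2n}\Bigr)^{1/20};
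\]
for the first inequality consider $k\le5$ and $k\ge6$ separately. By Lemma \ref{kernel},
\[
R^{2j}\le s^{4kj}+s_*^{2kj}\le s^{4kj}+(m/2n)^{Am/20}.
\]
In the product \eqref{cap} for $\int s^{4kj}d\sigma$, the first $2m$ factors are at most $4m/n$.
For $i\ge2m$ the $i$-th factor is $1-\frac{n-1}{n+2i}\le\exp(-\frac m{5i})$. Hence
$\int s^{4kj}d\sigma\le(4m/n)^{2m}A^{-m/5}$. Since $D(n,2m)\le(5n/m)^{2m}$, we can choose $A$ so that
\[
D(n,2m)\int R^{2j}d\sigma\le16^{-4m}.
\]
Then \eqref{mehler} gives $\E\|\Pi_{2m}\psi(g)\|\le16^{-m}$, and Lemma \ref{density} gives
$\E\|G\|_{B_m}\le18\sqrt j$. The theorem follows from \eqref{ury}.
\end{proof}

When $m$ is fixed, the same method gives the exact constant.

\begin{theorem}\label{hermite}
Fix $k$ and $m\ge2k$, put $J=\lfloor m/2k\rfloor$, and let $z$ be the largest zero of the Hermite
polynomial of degree $J+1$ for the law of $\gamma$. As $n\to\infty$,
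\[
\vr(B_m)\to\frac1z\qquad\text{and}\qquad
\vr(\overline K(2m))\sim\frac1z\cdot\frac{m!}{(m-k)!}\Bigl(\frac2n\Bigr)^k .
\]
\end{theorem}
\begin{proof}
By Gaussian quadrature, $\E\,\gamma u(\gamma)^2$ ranges over $[-z,z]$ as $u$ ranges over the
polynomials of degree at most $J$ with $\E u(\gamma)^2=1$. Also, by \eqref{mehler} and Lemma
\ref{kernel}, a fixed $\psi$ orthogonal to the polynomials of degree less than $j$ satisfies
\begin{equation}\label{small}
\E\|\Pi_{2l}\psi(g)\|^2=O(n^{l-kj}).
\end{equation}

Let $0<t<1/z$. A nonnegative polynomial of degree at most $2J+1$ in one variable is a sum of
squares of polynomials of degree at most $J$. So the functional
$u\mapsto\E(1+t\gamma)u(\gamma)$ is strictly positive on the nonzero nonnegative polynomials of
degree at most $2J+1$. That is, it is interior to their dual cone. The functionals
$u\mapsto\E\, b(\gamma)u(\gamma)$ with $b$ bounded and nonnegative form a dense convex subset of
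this dual cone, and therefore include its interior. Hence there is $\psi$, orthogonal to the
polynomials of degree less than $2J+2$, with $1+t\gamma+\psi(\gamma)\ge0$. As $k(2J+2)>m$,
Lemma \ref{density} and \eqref{small} give $t\,\E\|G\|_{B_m}\le1+o(1)$. By \eqref{ury},
$\liminf\vr(B_m)\ge1/z$.

For the converse, let $f\in B_m$ and $a=\|f\|^2$. From $\inprod{1+f}{(a-f)^2}\ge0$ and
\eqref{hyper} we get $a^2\le a+64^ka^{3/2}$. So $B_m$ is bounded independently of $n$. Choose $u$
of degree at most $J$ with $u(\gamma)^2=1-z\gamma+\psi(\gamma)$, where $\psi$ is orthogonal to
$1$ and $\gamma$. Since $u(g)^2\in C_{n,2m}$,
\[
z\inprod fG\le\int u(g)^2d\sigma+\|f\|\,\|\Pi_{2k}\psi(g)\|.
\]
By \eqref{small}, $z\,\E\, h_{B_m}(G)\le1+o(1)$, so $\limsup\vr(B_m)\le1/z$. The second assertion
follows from Lemmas \ref{dual} and \ref{tau}.
\end{proof}

\section{The Volume Ratio for $m<2k$}

We show that, for fixed $k$, the body $B_{2k-1}$ has volume radius of the same order as $B_k$.
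The density $\exp(th-t^2/2)$ built from a Gaussian harmonic $h$ is not sufficient for this.
When $t^2$ has order $n$, its quadratic term has a large component in $H_{4k-2}$. We cancel that
component by also shrinking the gradient of $h$.

\begin{theorem}\label{low}
$\vr(B_{2k-1})\gtrsim_k\sqrt n$.
\end{theorem}
\begin{proof}
For $k=1$ this is part of Theorem \ref{volC}. Let $k\ge2$, $d=2k$ and $m=d-1$. In this proof all
constants may depend on $k$, and we may assume that $n$ is large. Put $Q=Q_{n,d}$ and
$\bar s=\max(|s|,n^{-1/2})$. By Section 2.1, for $0\le i\le2$ and fixed $a\ge0$,
\begin{equation}\label{sbar}
|Q^{(i)}(s)|\lesssim_k\bar s^{\,d-i},\qquad
\int\bar s^{\,a}\exp(n\bar s^2/8)\,d\sigma\lesssim_an^{-a/2}.
\end{equation}

\emph{The density.} Let $h$ be the centered Gaussian element of $H_d$ with covariance function
$Q(\inprod xy)$, and let $\xi=\sqrt{(n-1)/E_d}\;\nabla h$. For each $x$, the vector
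$Z(x)=(h(x),\xi(x))$ is a standard Gaussian vector of dimension $n$. For a small constant
$\delta>0$, define $t>0$ by
\[
t^2=\delta(n-1)\Bigl(1-\frac{E_{2d-2}}{2E_d}\Bigr).
\]
The last factor tends to $1/d$, so $\delta n/2d\le t^2\le\delta n$. Put
\[
\phi=(1-\delta)^{-(n-1)/2}\exp\left(th-\frac{t^2}2-\frac{\delta\,|\xi|^2}{2(1-\delta)}\right).
\]
As a function of $Z$, this is the density of $N(t,1)\otimes N(0,(1-\delta)I)$ with respect to the
standard Gaussian measure. Hence its Hermite coefficients are the Taylor coefficients of
\[
F(w)=\E\,\phi\exp\bigl(\inprod wZ-|w|^2/2\bigr)
=\exp\Bigl(tw_0-\frac\delta2\sum_{i=1}^{n-1}w_i^2\Bigr).
\]
If $\phi_j$ is the part of Hermite degree $j$, then $\phi=1+th+\phi_2+\sum_{j\ge3}\phi_j$ and
\[
\phi_2=\frac{t^2}2(h^2-1)-\frac\delta2\bigl(|\xi|^2-(n-1)\bigr).
\]

\emph{The quadratic term.} From $|\nabla h|^2=E_dh^2+\frac12\Delta(h^2)$ we obtain
\[
\phi_2=\frac12\left[t^2-\delta(n-1)\Bigl(1+\frac{\Delta}{2E_d}\Bigr)\right](h^2-1).
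\]
By the choice of $t$, the operator in brackets vanishes on $H_{2d-2}$. On $P_{n,2d-4}$ its norm is
$O(n)$. The covariance of $h^2-1$ is $2Q^2$, so \eqref{second} and \eqref{sbar} give
\[
\E\|\Pi_{2d-4}(h^2-1)\|^2\lesssim_kn^{d-2}n^{-d}=n^{-2}.
\]
Therefore $\E\|\Pi_{2m}\phi_2\|^2\lesssim_k1$.

\emph{The higher terms.} Let $x\ne\pm y$ and $s=\inprod xy$. Choose orthonormal bases of the tangent
spaces at $x$ and $y$ whose first vectors are tangent to the great circle through $x$ and $y$, and
whose other vectors agree. The matrix $\Sigma=\E\, Z(x)Z(y)^T$ is then the direct sum of
$\frac{Q'(s)}{Q'(1)}I_{n-2}$ and
\[
\begin{pmatrix}
Q(s)&\pm\sqrt{\frac{1-s^2}{Q'(1)}}\,Q'(s)\\[2mm]
\pm\sqrt{\frac{1-s^2}{Q'(1)}}\,Q'(s)&\pm\frac{sQ'(s)-(1-s^2)Q''(s)}{Q'(1)}
\end{pmatrix}.
\]
Note that $Q'(1)\ge1$. By \eqref{sbar} there is $c=c(k)$ such that $\Sigma=AWA$, where $W$ has
operator norm at most 1 and $A=\operatorname{diag}(a_0,\ldots,a_{n-1})$ is given by
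\[
a_0^2=c\bar s^{\,d},\qquad a_1^2=c\bar s^{\,d-2},\qquad a_i^2=c\bar s^{\,d-1}\quad(i\ge2).
\]
Let $F_j$ be the symmetric tensor representing the part of $F$ of degree $j$. By Wick's formula,
\[
|\E\,\phi_j(x)\phi_j(y)|=j!\,|\inprod{F_j}{\Sigma^{\otimes j}F_j}|\le j!\,|A^{\otimes j}F_j|^2=:b_j,
\]
and terms of different degrees are uncorrelated. Since $F$ is a product of functions of one variable,
\[
\sum_{j\ge0}b_j\zeta^j=\exp(\zeta t^2a_0^2)\prod_{i=1}^{n-1}(1-\zeta^2\delta^2a_i^4)^{-1/2}.
\]
Take $\zeta=\bar s^{\,2-d}\ge1$. Then $\zeta a_0^2=c\bar s^2$, $\zeta a_1^2=c$ and
$\zeta a_i^2=c\bar s$ for $i\ge2$. If $\delta=\delta(k)$ is small enough, the right side is at most
$2\exp(n\bar s^2/16)$. Hence the covariance $\Phi$ of $\sum_{j\ge3}\phi_j$ satisfies
\[
|\Phi(s)|\le\sum_{j\ge3}b_j\le2\,\bar s^{\,3d-6}\exp(n\bar s^2/16).
\]
By \eqref{sbar}, $\|\Phi\|_2\lesssim_kn^{3-3k}$. Since $D(n,2m)\le n^{4k-2}$, \eqref{second} gives
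\[
\E\Bigl\|\Pi_{2m}\sum_{j\ge3}\phi_j\Bigr\|^2\lesssim_kn^{2k-1}n^{3-3k}=n^{2-k}\le1 .
\]

\emph{Conclusion.} Lemma \ref{density} now gives $\E\|h\|_{B_m}\lesssim_kn^{-1/2}$. We can write
$G=\sqrt{N_d/D}\,h+G'$ with $G'\in P_{n,d-2}$ and $\E\|G'\|^2\lesssim_kn^{-2}$. By \eqref{hyper} and
\eqref{nest}, $\|G'\|_{B_m}\le16^m\|G'\|$. So $\E\|G\|_{B_m}\lesssim_kn^{-1/2}$, and we apply \eqref{ury}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
With constants depending only on $\min(n,k)$, the quotient $\rho/\tau$ has order $n$ if $k\le m<2k$,
and order $\sqrt{1+n/m}$ if $m\ge2k$. In particular
\[
\rho\asymp_kn^{1-k}\quad(k\le m<2k),\qquad
\rho\asymp_k\Bigl(\frac m{m+n}\Bigr)^{k-1/2}\quad(m\ge2k).
\]
\end{theorem}
\begin{proof}
If $n\le k$, then $1\le\rho/\tau\lesssim n\log(n+1)$ by Theorem \ref{volC}, and both claimed orders
lie in $[1,n]$. So we may let the constants depend on $k$. For $m<2k$ we have
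$B_{2k-1}\subseteq B_m\subseteq B_k$, and Theorems \ref{volC} and \ref{low} give $\rho/\tau\asymp_kn$.
For $m\ge2k$ we use Theorem \ref{middle}, together with $\rho\ge\tau$ when $m>n$. The last formulas
follow from Lemma \ref{tau}(3).
\end{proof}

\section{Rate of Convergence}

For large $m$ we bound $B_m$ from outside by means of a concentrated nonnegative kernel.

\begin{lemma}\label{jackson}
For each integer $0\le l\le m$ there is an even polynomial $w\ge0$ of degree at most $2m$ with
$\int w\,d\sigma=1$ and
\[
\int s^2w\,d\sigma\ge\left(1-\frac{n^2}{(2m-2l+n)^2}\right)\cos^2\frac\pi{l+2}.
\]
If the numbers $\mu_j=\int Q_{2j}w\,d\sigma$ are positive for $1\le j\le k$, then
\[
\frac\rho\tau\le\prod_{j=1}^k\mu_j^{-N_{2j}/\alpha}.
\]
\end{lemma}
\begin{proof}
The orthonormal polynomials $q_i=\sqrt{N_i}\,Q_i$ satisfy $sq_i=a_{i+1}q_{i+1}+a_iq_{i-1}$, where
$a_i>0$ and
\[
4a_i^2=1-\frac{(n-2)(n-4)}{(2i+n-2)(2i+n-4)}\ge1-\frac{n^2}{(2i+n)^2}.
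\]
The only exception to the formula is $n=2$, $i=1$, where $4a_1^2=2$ and the inequality still holds.
Let $q$ be the positive multiple of $\sum_{i=0}^l\sin\frac{(i+1)\pi}{l+2}\,q_{m-l+i}$ with $\|q\|=1$. Then
\[
\int sq^2d\sigma\ge2\cos\frac\pi{l+2}\cdot\inf_{i>m-l}a_i .
\]
By the Cauchy--Schwarz inequality, $w(s)=(q(s)^2+q(-s)^2)/2$ has the required properties.

Let $S$ act on $H_{2j}$ as $\mu_j$. For $f\in B_m$ and $v\in\sph$, the Funk--Hecke formula gives
\[
1+(Sf)(v)=\int(1+f(x))\,w(\inprod xv)\,d\sigma(x)\ge0.
\]
So $S(B_m)\subseteq\widetilde C$, and we apply Lemma \ref{dual}.
\end{proof}

\begin{theorem}\label{rate}
If $m\ge14\sqrt{nk(n+k)}$ then
\[
0\le\log\frac\rho\tau\le\frac{176\,n\beta}{m^2}\le2.
\]
If $x=m/(n+k)\ge2$ then, with an absolute implied constant,
\[
\log\frac1\rho=\frac\beta m\left(1+O\Bigl(\frac{\log x}x\Bigr)\right).
\]
\end{theorem}
\begin{proof}
Take $l=\lfloor m/2\rfloor$ in Lemma \ref{jackson}. Then
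$\int(1-s^2)w\,d\sigma\le(n^2+4\pi^2)/m^2\le11n^2/m^2$. Also
\[
1-Q_{2j}(s)\le\frac{E_{2j}}{n-1}(1-|s|)\le\frac{2E_{2j}}n(1-s^2).
\]
Hence $1-\mu_j\le22nE_{2j}/m^2$. If $m\ge14\sqrt{nk(n+k)}$, this is less than $1/2$, so
$\log(1/\mu_j)\le44nE_{2j}/m^2$. The first assertion follows from \eqref{beta}.

By Lemma \ref{tau}(2), the second assertion follows once we show that
\[
\frac m\beta\log\frac\rho\tau\lesssim\frac{\log x}x .
\]
If $m\ge14\sqrt{nk(n+k)}$, the left side is at most $176/x$. Otherwise $x\le14\sqrt k$. Since
$m\ge\max(n,2k)$, Theorem \ref{middle} gives $\log(\rho/\tau)\lesssim\log(k+1)$. As
$\beta/m\ge k/6x$, the left side is $O(x\log(k+1)/k)$. This is $O(\log x/x)$ because $k\ge x^2/196$.
\end{proof}

\begin{cor}\label{threshold}
Let $m_\epsilon$ be the least integer such that $\rho\ge1-\epsilon$ for all $m\ge m_\epsilon$. Then
$m_\epsilon=(1+o(1))\beta/\epsilon$ as $\epsilon\to0$, uniformly in $n$ and $k$.
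\end{cor}
\begin{proof}
If $m\ge\beta/2\epsilon$ then $x\ge1/12\epsilon$. So $\log(1/\rho)=(1+o(1))\beta/m$ uniformly in this range.
\end{proof}

\begin{theorem}\label{logorder}
For all $n\ge2$, $k\ge1$ and $m\ge\max(k,2)$,
\[
\log\frac1\rho\asymp k\log\Bigl(1+\frac{n+k}m\Bigr).
\]
\end{theorem}
\begin{proof}
Denote the right side by $X$. Lemmas \ref{dual} and \ref{tau} give $\log(1/\rho)\le5X$. By Theorem
\ref{rate} there is an absolute constant $x_0$ such that $\log(1/\rho)\gtrsim X$ when
$m\ge x_0(n+k)$. So assume that $m<x_0(n+k)$, in which case $X\ge k\log(1+1/x_0)$.

Theorem \ref{volC} for $m<2k$, and Theorem \ref{middle} for $m\ge2k$, show that
$\rho/\tau\lesssim k^2(1+n/m)$. Hence
\[
\log\frac1\rho\ge\frac X{12}-\frac Xk-2\log k-O(1),
\]
which is at least $X/24$ once $k$ exceeds an absolute constant. It remains to treat each of finitely
many fixed values of $k$.

First we note that $\rho<1$ whenever $m\ge2$. Indeed, a sum of $2m$-th powers of linear forms that
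vanishes on $x_1=0$ is a multiple of $x_1^{2m}$. So $x_1^2r^{2k-2}$ lies in $C$ but not in the closed
cone $K(2m)$. Thus, if the theorem failed for our $k$, there would be a sequence with $n\to\infty$,
$m/n\to b\in[0,x_0]$ and $\log(1/\rho)/X\to0$.

If $b=0$, then $X\sim k\log(n/m)$, while Theorem \ref{main} gives $\rho\lesssim_k(m/n)^{1/2}$. Here we
use that $2\le m<2k$ forces $k\ge2$. This is a contradiction.

If $b>0$, then $X$ is bounded. Take $l=\lfloor\sqrt m\rfloor$ in Lemma \ref{jackson}, and put
$y=1-(2b+1)^{-2}$. Then $\int s^2w\,d\sigma\ge y-o(1)$. Since $Q_{2j}(s)\to s^{2j}$ uniformly, Jensen's
inequality gives $\mu_j\ge y^k-o(1)$ for $j\le k$. Also $\tau\to(2b/(2b+1))^k$ by Lemma \ref{tau}(3).
Therefore
\[
\limsup\rho\le\left(\frac{2b}{(2b+1)y}\right)^k=\left(\frac{2b+1}{2b+2}\right)^k<1,
\]
which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} P. Austrin, J. H{\aa}stad,
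\textit{Randomly supported independence and resistance}, SIAM J. Comput. 40 (2011), 1--27.

\bibitem{bb} A. Barvinok, G. Blekherman,
\textit{Convex geometry of orbits}, Combinatorial and Computational Geometry, MSRI Publ. 52 (2005),
51--77; arXiv:math/0312268.

\bibitem{beck} W. Beckner,
\textit{Sobolev inequalities, the Poisson semigroup, and analysis on the sphere $S^n$},
Proc. Nat. Acad. Sci. USA 89 (1992), 4816--4819.

\bibitem{b04} G. Blekherman,
\textit{Convexity properties of the cone of nonnegative polynomials}, Discrete Comput. Geom. 32 (2004),
345--371. Theorem numbers refer to arXiv:math/0211176.

\bibitem{b06} G. Blekherman,
\textit{There are significantly more nonnegative polynomials than sums of squares},
Israel J. Math. 153 (2006), 355--380; see also arXiv:math/0402158.

\bibitem{bm} J. Bourgain, V. Milman,
\textit{New volume ratio properties for convex symmetric bodies in $\mathbb{R}^n$},
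Invent. Math. 88 (1987), 319--340.

\bibitem{cv} S. Cristancho, M. Velasco,
\textit{Harmonic hierarchies for polynomial optimization}, arXiv:2202.12865.

\bibitem{duo} J. Duoandikoetxea,
\textit{Reverse H\"older inequalities for spherical harmonics}, Proc. Amer. Math. Soc. 101 (1987), 487--491.

\bibitem{ff} K. Fang, H. Fawzi,
\textit{The sum-of-squares hierarchy on the sphere and applications in quantum information theory},
Math. Program. 190 (2021), 331--360.

\bibitem{ghosh} M. Ghosh,
\textit{Hardness of approximation for polynomial optimization over sphere for linear programming
relaxation hierarchy}, arXiv:2611.08836.

\bibitem{glu} E. Gluskin,
\textit{Extremal properties of orthogonal parallelepipeds and their applications to the geometry of
Banach spaces}, Math. USSR-Sb. 64 (1989), 85--96.

\bibitem{jan} S. Janson, \textit{Gaussian Hilbert Spaces}, Cambridge Univ. Press (1997).

\bibitem{mp} V. Milman, A. Pajor,
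\textit{Entropy and asymptotic geometry of non-symmetric convex bodies}, Adv. Math. 152 (2000), 314--335.

\bibitem{mull} C. M\"uller, \textit{Analysis of Spherical Symmetries in Euclidean Spaces}, Springer (1998).

\bibitem{mnr} A. M\"uller-Hermes, I. Nechita, D. Reeb,
\textit{A refinement of Reznick's Positivstellensatz with applications to quantum information theory},
Quantum 7 (2023), 1001.

\bibitem{oz} R. O'Donnell, Y. Zhao, \textit{On closeness to $k$-wise uniformity}, arXiv:1806.03569.

\bibitem{rez} B. Reznick,
\textit{Uniform denominators in Hilbert's seventeenth problem}, Math. Z. 220 (1995), 75--97.

\bibitem{schn} R. Schneider, \textit{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge Univ. Press (2014).

\bibitem{sid} Z. \v{S}id\'ak,
\textit{Rectangular confidence regions for the means of multivariate normal distributions},
J. Amer. Statist. Assoc. 62 (1967), 626--633.

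\bibitem{szeg} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, Amer. Math. Soc. Colloq. Publ. 23 (1939).

\bibitem{zyg} A. Zygmund, \textit{Trigonometric Series}, vol. II, Chapter X, Cambridge Univ. Press (1959).

\end{thebibliography}
\end{document}
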